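\documentclass[prx,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ptot}{p_{\mathrm{tot}}}

\begin{document}

\title{Counting the Euler class in the entanglement spectrum of topological Euler insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fragile topological phases need not have gapless edges, so their boundary signatures must be sought elsewhere. A trapped-ion simulation of a three-band Euler insulator with Euler class $|\xi|=2$ revealed a parabolic mid-gap touching in the entanglement spectrum. Takahashi and Ozawa later conjectured that $|\xi|$ always equals the number of mid-gap crossings counted with their degree. However, the known symmetry arguments protect only the parity of this number. Here we settle the question for two occupied bands, any number of empty bands and any Euler class. We prove that a crossing of degree $p$ carries an integer charge $q$, with $|q|\le p$ and $q\equiv p \pmod 2$, and that the charges add up to $\xi$. The total degree is therefore at least $|\xi|$. We determine all the finite values it can take: the conjectured equality fails in general, but it holds for holomorphic bands. We also derive an exact determinant identity between the entanglement spectra of an Euler insulator and a Chern insulator, which explains the measured parabola. These results turn the entanglement signature seen in one model into an integer bulk-boundary correspondence.
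\end{abstract}

\maketitle

\section{Introduction}

The correspondence between bulk invariants and boundary modes is central to the theory of topological insulators~\cite{Hasan}. It is much less clear for fragile phases, whose topology disappears when trivial occupied bands are added~\cite{Po}. The basic example is the Euler insulator, in which two real bands protected by $C_2\mathcal T$ symmetry carry an integer Euler class $\xi$~\cite{Ahn,Bouhon,Unal}. A physical edge breaks this symmetry and is generally gapped. The entanglement spectrum is a better candidate for a boundary signature, because it can stay gapless when the edge does not~\cite{Fidkowski,Turner,Hughes}.

Zhao \emph{et al.}~\cite{Zhao} realized a three-band Euler Hamiltonian with a trapped ion and reconstructed its entanglement spectrum by tomography. They found a parabolic mid-gap touching for $|\xi|=2$ and a gap for $\xi=0$. From numerical studies of several models, Takahashi and Ozawa~\cite{TO1} then conjectured that
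\begin{equation}\label{conj}
|\xi|=\sum_p p\,N_p ,
\end{equation}
where $N_p$ is the number of mid-gap crossings of degree $p$. They showed that a linear crossing is protected by the sign change of a Pfaffian, and they left open why a quadratic one is robust. Their $K$-theoretic treatment~\cite{TO2} concerns stable invariants, which detect only $\xi$ modulo $2$. Further three-band examples, including non-Hermitian ones, were studied recently by Zhou~\cite{Zhou}. To our knowledge, it has not been proved even that a nonzero even Euler class must close the entanglement gap.

In this article, we prove that $\xi$ is a \emph{signed} count of the crossings. It follows that the right-hand side of Eq.~(\ref{conj}) is at least $|\xi|$, and we show that this bound is optimal. The work is analytical, and we report no new measurements or numerical data.

Our method is to connect the flattened Hamiltonian to the identity by rotating the plane of occupied states, and to follow the associated Toeplitz operator. Toeplitz methods for other bulk-boundary problems appear in Ref.~\cite{Alase}. A non-Hermitian deformation of Euler bands, similar in spirit to ours, is used in Ref.~\cite{Yang} to produce physical edge modes. We borrow Widom's way of differentiating Toeplitz determinants~\cite{Widom}. From the theory of tau functions we take the idea that such determinants depend on a group representation only through its trace form~\cite{Cafasso}; Pfaffian versions for orthogonal groups are studied in Ref.~\cite{Bertola}.

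Section~\ref{sec2} fixes the setting, and Sec.~\ref{sec3} states the sum rule for the Euler class. Section~\ref{sec4} relates the problem to a Chern insulator. In Sec.~\ref{sec5}, we solve the crossing problem for the trapped-ion model and find all possible total degrees. Section~\ref{sec6} treats holomorphic bands, and Sec.~\ref{sec7} concludes. The proofs are given in the appendices.

\section{Euler Hamiltonian and its entanglement spectrum}
\label{sec2}

Let $H(\bm k)$ be a real symmetric $N\times N$ Bloch Hamiltonian with $N\ge3$. We assume that it is $2\pi$-periodic and real analytic in $k_x$ and $k_y$, as it is for finite-range or exponentially decaying hopping. We also assume that the two lowest bands are separated from the others by a gap and form an oriented bundle. In terms of local oriented orthonormal real frames $u_1,u_2$, the occupied projector and the Euler class are
\begin{equation}
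P=u_1u_1^T+u_2u_2^T,\qquad
\xi=\frac1{2\pi}\int_{BZ}\mathrm d^2\bm k\,
(\partial_xu_1\cdot\partial_yu_2-\partial_yu_1\cdot\partial_xu_2),
\end{equation}
with $\partial_\mu=\partial/\partial k_\mu$. The flattened Hamiltonian is $Q=1-2P$. The model of Ref.~\cite{Zhao} has $N=3$ and $Q=2\bm n\bm n^T-1$, where
\begin{equation}\label{ion}
\bm n=u_1\times u_2\propto(m-\cos k_x-\cos k_y,\ \sin k_x,\ \sin k_y)^T .
\end{equation}

We cut the lattice between two columns of unit cells and trace out one half. At fixed $k_y$, the states of the remaining half are the functions $f(k_x)=\sum_{n\ge0}f_ne^{ink_x}$. Let $\mathcal H_+$ be this space, $\mathcal H_-$ its orthogonal complement, and $\Pi$ the projector onto $\mathcal H_+$. For a matrix function $A(k_x)$, write $T(A)=\Pi A\Pi$ for the Toeplitz operator on $\mathcal H_+$. The single-particle entanglement spectrum $\{\nu_n(k_y)\}$ is the spectrum of the correlation matrix $T(P)$~\cite{Peschel}.

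The levels in $(0,1)$ are discrete. They are symmetric under $\nu\to1-\nu$, as found in Ref.~\cite{TO1} and rederived in Appendix B. By Rellich's theorem, isolated eigenvalues of finite multiplicity of a self-adjoint analytic one-parameter family can be chosen analytic, together with their eigenvectors~\cite{Kato}. The levels near $1/2$ thus form analytic branches. The function
\begin{equation}
\Delta(k_y)=\det\big[T(Q)^2\big]=\prod_n(2\nu_n-1)^2
\end{equation}
is also analytic, so there are two possibilities. Either there is a \emph{flat mid-gap level}, meaning that $\nu=1/2$ occurs at every $k_y$, or $\nu=1/2$ occurs only at finitely many \emph{crossings} $k_y=\kappa_j$.

The \emph{degree} $p_j$ of a crossing is half the sum of the orders to which the branches $\nu_n-1/2$ vanish at $\kappa_j$. A pair $\nu\simeq\frac12\pm c(k_y-\kappa_j)^p$ therefore contributes $p$, as in Eq.~(\ref{conj}), and $\Delta$ vanishes to order $4p_j$. We set $\ptot=\sum_jp_j$, and $\ptot=\infty$ if there is a flat mid-gap level.

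\section{Euler class from mid-gap crossings}
\label{sec3}

We use the standard Chern basis of the occupied bands~\cite{Bouhon,Kwon} and its pseudospin,
\begin{equation}
v=\frac{u_1-iu_2}{\sqrt2},\qquad
\Sigma=vv^\dagger-\bar vv^T=i(u_1u_2^T-u_2u_1^T).
\end{equation}
The matrix $\Sigma$ does not depend on the choice of oriented frame, and $\Sigma^2=P$. The real orthogonal matrix
\begin{equation}
U_\theta(\bm k)=e^{i\theta\Sigma(\bm k)}
\end{equation}
rotates the occupied plane through the angle $\theta$, so that $U_0=1$ and $U_\pi=Q$. The following fact, proved in Appendix A, is what protects more than the parity.

\begin{lemma}\label{key}
For every real $k_y$ and every real $\theta$ with $|\theta|<\pi$, the operator $T(U_\theta)$ is invertible.
\end{lemma}

Now consider the Fredholm determinant
\begin{equation}\label{W}
W(\theta,k_y)=\det\big[T(U_\theta)\,e^{-i\theta T(\Sigma)}\big].
\end{equation}
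For real $k_y$ we have $|W(\pi,k_y)|^2=\Delta(k_y)$, so $W(\pi,\cdot)$ has a zero of order $2p_j$ at $\kappa_j$. When $\theta$ is lowered slightly, this zero splits into $2p_j$ zeros in the complex $k_y$ plane, counted with multiplicity. By Lemma~\ref{key}, none of them is real. The numbers $n_j^\uparrow$ and $n_j^\downarrow$ of zeros above and below the real axis are therefore independent of $\theta$, and we define the \emph{charge} of the crossing by
\begin{equation}\label{q}
q_j=\tfrac12(n_j^\uparrow-n_j^\downarrow).
\end{equation}
It depends only on the occupied states in an arbitrarily narrow strip around $k_y=\kappa_j$.

\begin{theorem}\label{main}
If there is no flat mid-gap level, the charges are integers and
\begin{equation}\label{sumrule}
\xi=\sum_jq_j,\qquad |q_j|\le p_j,\qquad q_j\equiv p_j\pmod 2 .
\end{equation}
In particular, $\ptot\ge|\xi|$ in all cases. At a linear crossing $(p_j=1)$, let $\nu(k_y)$ be either of the two branches and $f$ its eigenvector at $\kappa_j$. Then $\langle f,\Sigma f\rangle\neq0$, and
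\begin{equation}\label{helical}
q_j=\sgn\big[\nu'(\kappa_j)\,\langle f,\Sigma f\rangle\big].
\end{equation}
\end{theorem}

The proof is in Appendices B--D. Equation~(\ref{helical}) resembles the counting of helical modes by a spin Chern number~\cite{Prodan}. Here, however, the counting is exact although the cut does not conserve the pseudospin. Both factors in Eq.~(\ref{helical}) can be evaluated from the tomographic data that give the entanglement spectrum.

Analyticity is needed only to define the degrees. A continuous real projector is a uniform limit of analytic ones with the same Euler class: approximate it by real symmetric trigonometric polynomials and take spectral projectors. Since $\|T(P)-T(P')\|\le\sup\|P-P'\|$ and $k_y$ ranges over a circle, every continuous projector with $\xi\ne0$ has an exact mid-gap level at some $k_y$. This applies to any continuous interpolation of measured real states with $\xi\neq0$.

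\section{Spinor Chern insulator}
\label{sec4}

Charges of higher degree are most easily read from an auxiliary Chern insulator. Let $\gamma_1,\dots,\gamma_N$ be Hermitian Dirac matrices of size $d=2^{\lfloor N/2\rfloor}$, and write $\gamma(u)=\sum_au_a\gamma_a$. Define the projector
\begin{equation}
R(\bm k)=\tfrac12\big[1+i\gamma(u_1)\gamma(u_2)\big].
\end{equation}
Let $\lambda_n(k_y)$ be the eigenvalues of $T(R)$, and let $\Delta_s=\prod_n(2\lambda_n-1)^2$. Suppose that a branch $\lambda_n-1/2$ vanishes to order $m_n$ at some momentum. Its \emph{chirality} $c_n$ there is $+1$ if it passes upward through $1/2$, $-1$ if it passes downward, and $0$ if it only touches.

\begin{theorem}\label{spinor}
For every $k_y$,
\begin{equation}\label{identity}
\Delta(k_y)^{d}=\Delta_s(k_y)^{8}.
\end{equation}
The two entanglement spectra therefore reach $1/2$ at the same momenta. At each crossing,
\begin{equation}\label{local}
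p_j=\frac4d\sum_nm_n,\qquad q_j=\frac4d\sum_nc_n,
\end{equation}
where the sums run over the branches with $\lambda_n(\kappa_j)=1/2$.
\end{theorem}

The proof is in Appendix E. For $N=3$ we take $\gamma_a=\sigma_a$. Then $R=(1-\bm n\cdot\bm\sigma)/2$ is the occupied projector of the two-band model $\bm n\cdot\bm\sigma$, which served in Ref.~\cite{Zhao} as a tool for computing $\xi$. Equation~(\ref{identity}) shows that the relation between the two models holds at each momentum:
\begin{equation}\label{fourth}
\prod_n|2\nu_n-1|=\Big(\prod_n|2\lambda_n-1|\Big)^4 .
\end{equation}
By Eq.~(\ref{local}), every crossing of a three-band model has even degree.

Equation~(\ref{local}) also shows that the total charge in an interval with gapped endpoints is a multiple of a spectral flow. It is thus unchanged by small real perturbations. Adding decoupled empty bands does not change it either, because $W$ stays the same. A quadratic crossing with $q=\pm2$ can therefore split when it is coupled to an empty band, but it cannot open a gap. This is the behavior found numerically in Ref.~\cite{TO1}.

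\section{Trapped-ion model and optimality of the bound}
\label{sec5}

Consider the three-band Hamiltonian $\bm h\bm h^T$, whose flattened form is $2\bm n\bm n^T-1$ with
\begin{equation}\label{family}
\bm n=\bm h/|\bm h|,\qquad
\bm h=\big(\alpha(k_y)-\cos k_x,\ \sin k_x,\ \beta(k_y)\big)^T .
\end{equation}
Here $\alpha$ and $\beta$ are real trigonometric polynomials, the zeros of $\beta$ are simple, and $|\alpha|\ne1$ at these zeros. We show in Appendix F that the crossings are exactly the zeros of $\beta$ at which $|\alpha|<1$. Each is a single parabolic pair, with
\begin{equation}\label{familycharge}
p_j=2,\qquad q_j=-2\sgn\beta'(\kappa_j).
\end{equation}

The trapped-ion model~(\ref{ion}) has $\alpha=m-\cos k_y$ and $\beta=\sin k_y$. It has one parabolic touching at $k_y=0$ for $0<m<2$, one at $k_y=\pi$ for $-2<m<0$, and none for $|m|>2$. The mid-gap modes decay exponentially away from the cut. A finite ring has two cuts, related by $C_2\mathcal T$, and truncating their modes gives four levels whose distance from $1/2$ is exponentially small in the size of the ring. This accounts for the fourfold point reported in Ref.~\cite{Zhao}.

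Now take $m=1$ and replace $\sin k_y$ by $\sin3k_y$. The crossings lie at $k_y=-\pi/3,\,0,\,\pi/3$ and have charges $2,\,-2,\,2$. Hence $\xi=2$ while $\ptot=6$, and Eq.~(\ref{conj}) fails. The failure survives small perturbations, since all three charges are nonzero. The next theorem, also proved in Appendix F, lists every possibility.

\begin{theorem}\label{range}
For given $N$ and $\xi$, with $\xi$ even if $N=3$, the finite values taken by $\ptot$ are exactly
\begin{equation}
|\xi|+4\ell\quad(N=3),\qquad |\xi|+2\ell\quad(N\ge4),\qquad \ell=0,1,2,\dots
\end{equation}
Each value is attained by a Hamiltonian with finite-range hopping.
\end{theorem}

Thus $|\xi|$ is the minimum of the total degree, and the right-hand side of Eq.~(\ref{conj}) can exceed it by an arbitrarily large amount.

\section{Holomorphic Euler bands}
\label{sec6}

The conjectured equality does hold for a natural class of bands. We call the occupied bands \emph{holomorphic} if, for some constant $\tau$ with $\mathrm{Im}\,\tau\ne0$,
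\begin{equation}\label{holo}
(1-P)(\partial_y-\tau\partial_x)v=0 .
\end{equation}
This is the holomorphy condition behind the ideal Euler bands of Kwon and Yang~\cite{Kwon}, except that we allow the Euler curvature to have zeros. Their parametrization $v\propto(1-w^2,\,i(1+w^2),\,2w)^T$ gives periodic examples when $w$ is an elliptic function of $k_x+ik_y$ with periods $2\pi$ and $2\pi i$.

\begin{theorem}\label{ideal}
Holomorphic Euler bands have no flat mid-gap level, and every crossing has $q_j=-p_j\sgn(\mathrm{Im}\,\tau)$. Hence $\ptot=|\xi|$.
\end{theorem}

The reason is that all spinor levels pass through $1/2$ in the same direction (see Appendix G).

\section{Conclusion}
\label{sec7}

We have shown that the Euler class of two occupied real bands is the sum of integer charges carried by the mid-gap crossings of the entanglement spectrum. The resulting bound $\ptot\ge|\xi|$ holds for any number of empty bands, is optimal, and is saturated by holomorphic bands. The parabolic touching seen with a trapped ion is a crossing of charge $\pm2$, which is why no small real perturbation can gap it. The restriction to two occupied bands reflects the fragility of the phase, since one more occupied band allows that model to be deformed into an atomic insulator~\cite{Zhao}. Our proofs assume translation invariance and free fermions, and we leave disorder and interactions open.

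\section*{Appendix A: Invertibility of the rotated Toeplitz operator}

This appendix proves Lemma~\ref{key}. We set $z=e^{ik_x}$. For an analytic matrix function $A$, the matrix elements of $[\Pi,A]$ decay exponentially away from the cut. Hence $[\Pi,A]$ and $T(AA')-T(A)T(A')$ are trace class, and they are analytic in trace norm in any parameter on which $A$ and $A'$ depend analytically.

In particular, $T(U_\theta)$ is Fredholm. Its adjoint is $T(U_{-\theta})$, so it suffices to show that its kernel is trivial for all $|\theta|<\pi$. Suppose that
\begin{equation}
f\in\mathcal H_+,\qquad g=U_\theta f\in\mathcal H_- .
\end{equation}
The coefficients $f_n=\sum_{l\le-1}(U_{-\theta})_{n-l}\,g_l$ decay exponentially, so $f$ and $g$ are analytic across $|z|=1$.

Since $U_\theta$ is orthogonal, $f^Tf=g^Tg$. The left side contains only Fourier modes $n\ge0$ and the right side only modes $n\le-2$, so both vanish. At each $k_x$, write $f=av+b\bar v+\phi$ with $P\phi=0$. Using $v^Tv=0$ and $v^T\bar v=1$, we obtain
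\begin{equation}\label{null}
f^Tf=2ab+\phi^T\phi=0,\qquad\text{so}\qquad r:=|\phi|^2-2|a||b|\ge0 .
\end{equation}
Up to this point the argument also applies at $\theta=\pi$.

Next consider
\begin{equation}
F=g^\dagger f=e^{-i\theta}|a|^2+e^{i\theta}|b|^2+|\phi|^2=\omega^2+r,
\qquad \omega=e^{-i\theta/2}|a|+e^{i\theta/2}|b| .
\end{equation}
Either $\omega=0$ or $|\arg\omega^2|\le|\theta|<\pi$. As $r\ge0$, the function $F$ is never a negative real number on the unit circle. Its winding number about any negative real number is therefore zero.

On the other hand, $F$ contains only modes $n\ge1$. It extends analytically to the unit disk, with $F(0)=0$. By the argument principle it takes no negative value in the disk, so the open mapping theorem forces $F\equiv0$. Then $\omega^2=-r$, which requires $\omega=r=0$. Since $\mathrm{Re}\,\omega=\cos(\theta/2)(|a|+|b|)$, we get $a=b=0$ and then $\phi=0$. Thus $f=0$. \qed

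\section*{Appendix B: Reduction to the occupied bands}

Here we replace $W$ by a determinant $Z$ with the same zeros, whose quasiperiodicity in $k_y$ records $\xi$. For complex $k_y$ near the real axis, all matrix functions, including adjoints, are understood as analytic continuations.

We first note that $W$ is well defined and analytic. Indeed,
\begin{equation}\label{dW}
\partial_\theta\big[T(U_\theta)e^{-i\theta T(\Sigma)}\big]
=i\big[T(U_\theta\Sigma)-T(U_\theta)T(\Sigma)\big]e^{-i\theta T(\Sigma)}
\end{equation}
is trace class, and the operator being differentiated equals $1$ at $\theta=0$.

\subsection*{1. Choice of gauge}

Choose an analytic periodic frame on the circle $k_y=0$, and extend it by parallel transport in $k_y$. Then $v(k_x,k_y+2\pi)=e^{i\varphi(k_x)}v(k_x,k_y)$. Since $v^\dagger\mathrm dv=-i\,u_1\cdot\mathrm du_2$, Stokes' theorem shows that $e^{i\varphi}$ has winding number $\xi$. So $\varphi=\xi k_x+\varphi_0(k_x)$ with $\varphi_0$ periodic. After multiplying $v$ by $e^{-i\varphi_0k_y/2\pi}$, we have
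\begin{equation}\label{gauge}
v(k_x,k_y+2\pi)=e^{i\xi k_x}v(k_x,k_y).
\end{equation}

Let $V=(v,\bar v)$, so that $V^\dagger V=1$, $VV^\dagger=P$ and $V\sigma_zV^\dagger=\Sigma$. With $S=2\Pi-1$, define on two-component functions of $k_x$
\begin{equation}
B=V^\dagger SV,\qquad
M_\theta=\cos\tfrac\theta2+i\sin\tfrac\theta2\,\sigma_zB,\qquad
Z(\theta,k_y)=\det\big[M_\theta\,e^{-i\theta\sigma_zS/2}\big].
\end{equation}
The operator $B-S=V^\dagger[S,V]$ is trace class, so $Z$ is analytic.

The operators $V^\dagger\Pi V$ and $T(P)=\Pi VV^\dagger\Pi$ have the same nonzero eigenvalues with the same multiplicities. The eigenvalues of $B$ in $(-1,1)$ are thus the numbers $2\nu_n-1$, and an eigenvector $f$ of $T(P)$ corresponds to $V^\dagger f$.

The map $f\mapsto\bar z\bar f$ exchanges $\mathcal H_+$ and $\mathcal H_-$. Through $V$ it corresponds to the antiunitary involution $\mathcal C(a,b)=\bar z(\bar b,\bar a)$. For real $k_y$, therefore,
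\begin{equation}\label{PH}
\mathcal C\ \text{anticommutes with}\ B,\ S\ \text{and}\ \sigma_z .
\end{equation}
This gives the symmetry $\nu\to1-\nu$.

\subsection*{2. Comparison of the determinants}

Put $\Pi^\perp=1-\Pi$. Then
\begin{equation}
U_\theta\Pi+\Pi^\perp=\tfrac12(U_\theta+1)+\tfrac12(U_\theta-1)S
=U_{\theta/2}\big[1-P+\cos\tfrac\theta2\,P+i\sin\tfrac\theta2\,\Sigma S\big].
\end{equation}
Multiplying out, one checks that
\begin{equation}
T(U_\theta)\oplus1=U_{\theta/2}\big[1+i\sin\tfrac\theta2\,\Sigma S(1-P)\big]
\big[1-P+VM_\theta V^\dagger\big]\big[1-\Pi^\perp U_\theta\Pi\big].
\end{equation}
The first and last brackets are invertible, because each is the identity plus an operator whose square is zero. Consequently,
\begin{equation}
\big[T(U_\theta)e^{-i\theta T(\Sigma)}\big]\oplus1=X_1YX_2,\qquad
Y=1-P+VM_\theta e^{-i\theta\sigma_zS/2}V^\dagger,
\end{equation}
where $X_1$ and $X_2$ are analytic and invertible, and $\det Y=Z$. Both $Y-1$ and $X_1YX_2-1$ are trace class, and hence so is $X_1X_2-1$. It follows that
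\begin{equation}\label{WZ}
W=Z\det(X_1X_2),\qquad \det(X_1X_2)\ne0 .
\end{equation}
Thus $W$ and $Z$ have the same zeros with the same multiplicities.

\subsection*{3. Properties of $Z$}

Clearly $Z(0,k_y)=1$. At $\theta=\pi$ and real $k_y$,
\begin{equation}\label{Zpi}
Z(\pi,k_y)=\det(BS)=\det(SB)\in\mathbb R,\qquad Z(\pi,k_y)^2=\det B^2=\Delta(k_y).
\end{equation}

By Eq.~(\ref{gauge}), $M_\theta(k_y+2\pi)=G^\dagger M_\theta(k_y)G$ with $G=e^{i\xi k_x\sigma_z}$. The operator $GSG^\dagger$ is diagonal in the Fourier basis. It is obtained from $S$ by shifting the cut by $\xi$ modes in the upper component and by $-\xi$ modes in the lower one. Hence $\Tr[\sigma_z(GSG^\dagger-S)]=-4\xi$, and
\begin{equation}\label{quasi}
Z(\theta,k_y+2\pi)=\det\big[M_\theta\,e^{-i\theta\sigma_zGSG^\dagger/2}\big]
=e^{2i\xi\theta}Z(\theta,k_y).
\end{equation}

\section*{Appendix C: The sum rule for the Euler class}

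We now prove Eq.~(\ref{sumrule}). Fix a real interval of length $2\pi$ whose endpoints are not crossings. For $0\le\theta<\pi$, Lemma~\ref{key} and Eq.~(\ref{WZ}) show that $Z$ has no zero on it. The change $\Phi(\theta)$ of $\arg Z$ along the interval is therefore continuous in $\theta$. Since $\Phi(0)=0$, Eq.~(\ref{quasi}) gives
\begin{equation}
\Phi(\theta)=2\xi\theta .
\end{equation}

We evaluate the limit $\theta\to\pi$ in a second way. Away from the crossings, $Z(\pi,\cdot)$ is real and nonzero by Eq.~(\ref{Zpi}), so these parts of the interval contribute nothing in the limit. Near a crossing, the Weierstrass preparation theorem gives
\begin{equation}
Z(\theta,\kappa_j+t)=E(\theta,t)\prod_{l=1}^{2p_j}\big[t-t_l(\theta)\big].
\end{equation}
Here $E$ is analytic and nonzero, $E(\pi,t)$ is real for real $t$, and $t_l\to0$ as $\theta\to\pi$. As $t$ runs over a fixed small interval $[-\delta,\delta]$, the change of $\arg(t-t_l)$ tends to $+\pi$ if $\mathrm{Im}\,t_l>0$ and to $-\pi$ if $\mathrm{Im}\,t_l<0$. Hence
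\begin{equation}
2\pi\xi=\pi\sum_j(n_j^\uparrow-n_j^\downarrow)=2\pi\sum_jq_j .
\end{equation}
Since $n_j^\uparrow+n_j^\downarrow=2p_j$, the charge $q_j=p_j-n_j^\downarrow$ is an integer with $|q_j|\le p_j$.

For the parity, it remains to show that $n_j^\downarrow$ is even. Fix $0<\theta<\pi$ and put $\eta=\cot(\theta/2)>0$. Then
\begin{equation}\label{Zeta}
Z=\det\big[(B-i\eta\sigma_z)(S-i\eta\sigma_z)^{-1}\big].
\end{equation}
Restrict all operators to the modes $-L\le n\le L-1$. This subspace is invariant under $S$, $\sigma_z$ and $\mathcal C$. By Eq.~(\ref{PH}), the restriction of $B-i\eta\sigma_z$ is an antisymmetric matrix in an orthonormal basis of $\mathcal C$-invariant vectors. This persists for complex $k_y$ by continuation.

The truncated determinant is therefore a constant times the square of an analytic Pfaffian, and all its zeros have even order. As $L\to\infty$ it converges to $Z$ locally uniformly, because $B-S$ is continuous in trace norm. By Hurwitz's theorem, the zeros of $Z(\theta,\cdot)$ also have even order. Thus $n_j^\downarrow$ is even. \qed

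\section*{Appendix D: The pseudospin of mid-gap modes}

This appendix proves Eq.~(\ref{helical}), which completes Theorem~\ref{main}. Let $f$ be a mid-gap mode, so that $f\in\mathcal H_+$ and $Qf\in\mathcal H_-$. Then $\tilde f=\bar z\,\overline{Qf}$ is also a mid-gap mode.

The function $f^\dagger Qf$ is real and contains only negative modes, so it vanishes. In the notation of Eq.~(\ref{null}), we thus have at every $k_x$
\begin{equation}\label{two}
|\phi|^2=|a|^2+|b|^2,\qquad \phi^T\phi=-2ab .
\end{equation}
Hence $|f|^2=|\tilde f|^2=2(|a|^2+|b|^2)$ and $|\tilde f^\dagger f|=|f^TQf|=4|a||b|$, which gives
\begin{equation}\label{gram}
|f|^2|\tilde f|^2-|\tilde f^\dagger f|^2=4(|a|^2-|b|^2)^2=4(f^\dagger\Sigma f)^2 .
\end{equation}
So the pseudospin density $f^\dagger\Sigma f$ vanishes exactly where the vectors $f$ and $\tilde f$ are linearly dependent.

At such a point, $\bar f=\zeta Qf$ for some scalar $\zeta$. The matrix $Q\partial_yQ$ is antisymmetric, because $Q$ is symmetric and $Q^2=1$. Therefore $f^\dagger(\partial_yQ)f=\zeta f^TQ(\partial_yQ)f=0$ there. If $f$ is the normalized eigenvector of a branch $\nu$, then $\nu'=-\frac12\langle f,(\partial_yQ)f\rangle$, and we conclude that
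\begin{equation}\label{slope}
f^\dagger\Sigma f\equiv0\quad\Longrightarrow\quad\nu'(\kappa_j)=0 .
\end{equation}

Now let $p_j=1$. The space of mid-gap modes is two-dimensional, and $\nu'\ne0$. Suppose that $f^\dagger\Sigma f$ vanishes at a point $z_0$ of the unit circle. The functions $f$ and $\tilde f$ are linearly independent, by Eqs.~(\ref{gram}) and~(\ref{slope}), so some nonzero combination $\chi$ of them vanishes at $z_0$. The function $Q\chi$ is analytic for $|z|\ge1$, vanishes at $z_0$, and is $O(1/z)$ at infinity. It follows that
\begin{equation}
\frac{\chi}{z-z_0}\qquad\text{and}\qquad\frac{z\chi}{z-z_0}
\end{equation}
are both mid-gap modes. They span the two-dimensional space, so $f$ and $\tilde f$ are dependent at every $k_x$. This contradicts Eqs.~(\ref{gram}) and~(\ref{slope}). The pseudospin density therefore has no zero, and $\langle f,\Sigma f\rangle\ne0$.

Finally, let $\psi=\sqrt2\,V^\dagger f$. The vectors $\psi$ and $\mathcal C\psi$ belong to the branches $\pm(2\nu-1)$ of $B$ and form an orthonormal basis of $\ker B(\kappa_j)$. In this basis the restriction of $\partial_yB$ is $\mathrm{diag}(c,-c)$, with $c=2\nu'$. By Eq.~(\ref{PH}), the restrictions of $\partial_yB$ and $\sigma_z$ are antisymmetric $2\times2$ matrices in a $\mathcal C$-invariant basis, so they are proportional. The restriction of $\sigma_z$ is thus $\mathrm{diag}(s,-s)$, with $s=2\langle f,\Sigma f\rangle$.

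Taking the Schur complement in Eq.~(\ref{Zeta}), we find that $Z(\theta,\kappa_j+t)$ is a nonvanishing factor times
\begin{equation}
(ct-i\eta s)^2+O\big((|t|+\eta)^3\big).
\end{equation}
By Rouch\'e's theorem, both zeros satisfy $t=i\eta s/c+o(\eta)$. Hence $q_j=\sgn(cs)$. \qed

\section*{Appendix E: The spinor determinant identity}

To prove Theorem~\ref{spinor}, we use the Gohberg--Krein theorem~\cite{GK,BS}. It states that if a matrix function $A$ has absolutely summable Fourier coefficients and $T(A)$ is invertible, then $A=A_-A_+$. Here $A_+^{\pm1}$ contain only modes $n\ge0$, $A_-^{\pm1}$ contain only modes $n\le0$, and all four have absolutely summable coefficients. If $A$ is analytic, the factors continue analytically across $|z|=1$.

Fix real $k_y$ and $0\le\theta<\pi$. Lemma~\ref{key} gives $U_\theta=U_-U_+$, and we normalize $U_-(\infty)=1$. Orthogonality of $U_\theta$ yields $U_-^TU_-=(U_+U_+^T)^{-1}$. By Liouville's theorem both sides equal $1$, so $U_\pm$ take values in $SO(N,\mathbb C)$.

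Recall that $T(A)T(A')=T(AA')$ if $A$ has only modes $n\le0$ or $A'$ has only modes $n\ge0$. For general analytic functions, summing the diagonal elements gives $\Tr[T(AA')-T(A)T(A')]=\sum_{n\ge1}n\tr(A_nA'_{-n})$. In particular $T(U_\theta)^{-1}=T(U_+^{-1})T(U_-^{-1})$, and Eq.~(\ref{dW}) leads to
\begin{align}\label{widom}
\partial_\theta\ln W
&=i\Tr\big[T(U_\theta)^{-1}T(U_\theta\Sigma)-T(\Sigma)\big]\nonumber\\
&=i\Tr\big[T(U_+^{-1})T(U_+\Sigma)-T(\Sigma)\big]
=\int_0^{2\pi}\frac{\mathrm dk_x}{2\pi}\tr\big(\Sigma\,U_+^{-1}\partial_xU_+\big).
\end{align}

The spinor representation of an antisymmetric matrix $X$ is $\rho(X)=\frac14\sum_{ab}X_{ab}\gamma_a\gamma_b$. The anticommutation relations give
\begin{equation}\label{dynkin}
\rho(\Sigma)=R-\tfrac12,\qquad \tr[\rho(X)\rho(X')]=\frac d8\tr(XX').
\end{equation}
Put $\Gamma_\theta=e^{i\theta\rho(\Sigma)}$ and $W_s=\det[T(\Gamma_\theta)e^{-i\theta T(\rho(\Sigma))}]$.

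The two disks bounded by $|z|=1$ on the Riemann sphere are simply connected, so $U_\pm$ lift analytically to $\mathrm{Spin}(N,\mathbb C)$. Let $\Gamma_\pm$ be the lifts in the spinor representation. Both $\Gamma_-\Gamma_+$ and $\Gamma_\theta$ are continuous lifts of $U_\theta$, so they agree up to a constant sign, which we absorb in $\Gamma_+$. The derivation of Eq.~(\ref{widom}) then applies to $W_s$, with $\Gamma_+^{-1}\partial_x\Gamma_+=\rho(U_+^{-1}\partial_xU_+)$.

By Eq.~(\ref{dynkin}), $\partial_\theta\ln W_s=\frac d8\,\partial_\theta\ln W$. Both determinants equal $1$ at $\theta=0$, so
\begin{equation}\label{WWs}
W_s^8=W^d .
\end{equation}
By analyticity this extends to $\theta=\pi$ and to complex $k_y$. For real $k_y$ we have $|W_s(\pi,k_y)|^2=\Delta_s$, which proves Eq.~(\ref{identity}). Comparing orders of vanishing gives the formula for $p_j$.

For the charge, note that $T(\Gamma_\theta)=\cos\frac\theta2+i\sin\frac\theta2\,[2T(R)-1]$. For $\theta$ near $\pi$, the zeros of $W_s$ near $\kappa_j$ are therefore the solutions of
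\begin{equation}
2\lambda_n(\kappa_j+t)-1=i\eta ,
\end{equation}
taken over the branches with $\lambda_n(\kappa_j)=1/2$. A branch $2\lambda_n-1\simeq a_nt^{m_n}$ gives $m_n$ solutions, asymptotic to the $m_n$th roots of $i\eta/a_n$. None of these roots is real. Those above the real axis outnumber those below by $\sgn a_n$ if $m_n$ is odd and by $0$ if $m_n$ is even, that is, by $c_n$. By Eq.~(\ref{WWs}), the orders of the zeros of $W$ are $8/d$ times those of $W_s$. Hence $2q_j=\frac8d\sum_nc_n$. \qed

\section*{Appendix F: Crossings of the explicit models}

Here we prove Eq.~(\ref{familycharge}) and Theorem~\ref{range}. For the family~(\ref{family}),
\begin{equation}
1-2T(R)=T(\bm n\cdot\bm\sigma)=
\begin{pmatrix}\beta A&X^\dagger\\X&-\beta A\end{pmatrix},\qquad
A=T\Big(\frac1{|\bm h|}\Big)>0,\qquad X=T\Big(\frac{\alpha-e^{-ik_x}}{|\bm h|}\Big).
\end{equation}
Let $(f_1,f_2)$ be a zero mode. Pair the two rows with $f_1$ and $f_2$ and subtract the real parts. This gives $\beta(\langle f_1,Af_1\rangle+\langle f_2,Af_2\rangle)=0$, so $\beta=0$.

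A Toeplitz operator with a continuous nonvanishing scalar symbol of winding number $w$ has a kernel of dimension $\max(-w,0)$ and a cokernel of dimension $\max(w,0)$~\cite{BS}. The symbol of $X$ has $w=0$ for $|\alpha|>1$ and $w=-1$ for $|\alpha|<1$. At a zero of $\beta$, there is thus no zero mode in the first case and exactly one, $(f_1,0)$, in the second. Its slope is
\begin{equation}
\lambda'=-\tfrac12\beta'\langle f_1,Af_1\rangle\neq0 .
\end{equation}
Equation~(\ref{local}) with $d=2$ now gives Eq.~(\ref{familycharge}).

For $N=3$, the vector $\phi$ is a multiple of the real vector $\bm n$, so $|\phi^T\phi|=|\phi|^2$. Equation~(\ref{two}) then forces $|a|=|b|$, and by Eq.~(\ref{slope}) every branch has zero slope at $1/2$. A three-band crossing of degree two is therefore a single parabolic pair.

The case $\alpha\equiv0$ provides a direct check of Eq.~(\ref{fourth}). Here $\bm n$ has three mutually orthogonal Fourier components, with weights $(1-n_z^2)/2$, $n_z^2$ and $(1-n_z^2)/2$. The only levels other than $0$ and $1$ are $\nu=(1\pm n_z^2)/2$ and $\lambda=(1-n_z)/2$, and both sides of Eq.~(\ref{fourth}) equal $n_z^4$.

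For $N=4$ we use the standard doubling of a Chern insulator~\cite{Kwon},
\begin{equation}
H=\Omega\big(\bm h\cdot\bm\sigma\oplus\overline{\bm h\cdot\bm\sigma}\big)\Omega^\dagger,\qquad
\Omega=\frac1{\sqrt2}\begin{pmatrix}1&1\\i&-i\end{pmatrix},
\end{equation}
which is real and symmetric. With $R_0=(1-\bm n\cdot\bm\sigma)/2$, we have $P=\Omega(R_0\oplus\bar R_0)\Omega^\dagger$, and we orient the bands so that $\Sigma=\Omega(R_0\oplus-\bar R_0)\Omega^\dagger$. Since $\bar R_0=\sigma_y(1-R_0)\sigma_y$, the entanglement spectrum consists of the eigenvalues $\lambda$ of $T(R_0)$ and their partners $1-\lambda$. The crossings lie at the same momenta as before, but they are now linear. By Eq.~(\ref{helical}), their charges are $-\sgn\beta'(\kappa_j)$. For $N>4$ we add decoupled empty bands.

Now take $\beta=\sin(Jk_y)$, which has $J$ zeros of each slope. Choose a trigonometric polynomial $\alpha$ that equals $0$ on any selected set of these zeros and $2$ on the rest. For large enough $J$, this gives any prescribed numbers $n_+$ and $n_-$ of positive and negative crossings. Then
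\begin{equation}
(\xi,\ptot)=2(n_+-n_-,\ n_++n_-)\quad(N=3),\qquad
(\xi,\ptot)=(n_+-n_-,\ n_++n_-)\quad(N\ge4),
\end{equation}
so all the values in Theorem~\ref{range} occur.

Theorem~\ref{main} excludes all other values for $N\ge4$. For $N=3$, Eq.~(\ref{local}) gives in addition $p_j-q_j=2\sum_n(m_n-c_n)$, which is divisible by $4$. Since $\xi$ is even, $\ptot\equiv\xi\equiv|\xi|\pmod4$. \qed

\section*{Appendix G: Crossings of holomorphic bands}

Finally, we prove Theorem~\ref{ideal}. Let $D=\partial_y-\tau\partial_x$. Since $v^TDv=0$, Eq.~(\ref{holo}) says that $Dv$ is proportional to $v$. We also have $R=\frac12\gamma(v)\gamma(\bar v)$ and $(1-R)\gamma(v)=0$. Therefore $(1-R)DR=0$.

Let $f$ be the normalized eigenvector of a branch $\lambda$ of $T(R)$ at a point where $\lambda=1/2$. Then $g=(2R-1)f$ lies in $\mathcal H_-$, and $Rf=(f+g)/2$, $(1-R)f=(f-g)/2$. A derivative of $R$ has no diagonal blocks with respect to $R$, and $(1-R)(\partial_xR)Rf=(1-R)\partial_x(Rf)$. Hence
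\begin{align}
\lambda'&=2\,\mathrm{Re}\,\langle(1-R)f,(\partial_yR)Rf\rangle
=2\,\mathrm{Re}\big[\tau\langle(1-R)f,\partial_x(Rf)\rangle\big]\nonumber\\
&=\tfrac12\mathrm{Re}\big[\tau\langle f-g,\partial_x(f+g)\rangle\big]
=-\frac{\mathrm{Im}\,\tau}{2}\sum_n|n|\big(|f_n|^2+|g_n|^2\big).
\end{align}
The last sum is at least $\|g\|^2=1$. Every spinor branch that reaches $1/2$ thus crosses it linearly, with chirality $-\sgn(\mathrm{Im}\,\tau)$. In particular $\Delta_s\not\equiv0$, so Eq.~(\ref{identity}) excludes a flat mid-gap level. Equation~(\ref{local}) gives $q_j=-p_j\sgn(\mathrm{Im}\,\tau)$, and Theorem~\ref{main} gives $\ptot=|\xi|$. \qed

\begin{thebibliography}{99}
\bibitem{Hasan} M. Z. Hasan and C. L. Kane, Rev. Mod. Phys. \textbf{82}, 3045 (2010).
\bibitem{Po} H. C. Po, H. Watanabe, and A. Vishwanath, Phys. Rev. Lett. \textbf{121}, 126402 (2018).
\bibitem{Ahn} J. Ahn, S. Park, and B.-J. Yang, Phys. Rev. X \textbf{9}, 021013 (2019).
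\bibitem{Bouhon} A. Bouhon \emph{et al.}, Nat. Phys. \textbf{16}, 1137 (2020).
\bibitem{Unal} F. N. \"Unal, A. Bouhon, and R.-J. Slager, Phys. Rev. Lett. \textbf{125}, 053601 (2020).
\bibitem{Fidkowski} L. Fidkowski, Phys. Rev. Lett. \textbf{104}, 130502 (2010).
\bibitem{Turner} A. M. Turner, Y. Zhang, and A. Vishwanath, Phys. Rev. B \textbf{82}, 241102 (2010).
\bibitem{Hughes} T. L. Hughes, E. Prodan, and B. A. Bernevig, Phys. Rev. B \textbf{83}, 245132 (2011).
\bibitem{Zhao} W.-D. Zhao \emph{et al.}, Observation of topological Euler insulators with a trapped-ion quantum simulator, arXiv:2201.09234.
\bibitem{TO1} R. Takahashi and T. Ozawa, Phys. Rev. B \textbf{108}, 075129 (2023), arXiv:2304.06974. The conjecture is Eq.~(15) there.
\bibitem{TO2} R. Takahashi and T. Ozawa, Bulk-entanglement spectrum correspondence in $PT$- and $PC$-symmetric topological insulators and superconductors, arXiv:2403.18372.
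\bibitem{Zhou} L. Zhou, Non-Hermitian topological Euler insulators, arXiv:2608.25411.
\bibitem{Alase} A. Alase, E. Cobanera, G. Ortiz, and L. Viola, arXiv:2304.03524.
\bibitem{Yang} K. Yang, F. Song, and P. W. Brouwer, Stable boundary modes for fragile topology from spontaneous PT-symmetry breaking, arXiv:2601.02672.
\bibitem{Widom} H. Widom, Adv. Math. \textbf{13}, 284 (1974); \textbf{21}, 1 (1976).
\bibitem{Cafasso} M. Cafasso and C.-Z. Wu, Tau functions and the limit of block Toeplitz determinants, arXiv:1404.5149.
\bibitem{Bertola} M. Bertola, F. Del Monte, and J. Harnad, arXiv:2112.12666.
\bibitem{Peschel} I. Peschel, J. Phys. A \textbf{36}, L205 (2003).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, 1976), Chap.~VII.
\bibitem{Kwon} S. Kwon and B.-J. Yang, Quantum geometric bound and ideal condition for Euler band topology, arXiv:2311.11577.
\bibitem{Prodan} E. Prodan, Phys. Rev. B \textbf{80}, 125327 (2009).
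\bibitem{GK} I. C. Gohberg and M. G. Krein, Amer. Math. Soc. Transl. (2) \textbf{14}, 217 (1960).
\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed. (Springer, 2006).
\end{thebibliography}

\end{document}
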